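\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\col}{\textsc{Colouring}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Colouring Graphs Without a Fixed Subgraph:\\
A Dichotomy Beyond Two Branch Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity of \col{} on $H$-subgraph-free graphs is known when $H$ is a subdivided star or a subcubic tree with two vertices of degree~$3$. We determine it for every subcubic graph $H$ whose vertices of degree~$3$ are pairwise at distance at least~$3$, however many there are. Without any restriction on degrees or distances, we prove \NP-completeness whenever a component of $H$ has six vertices of degree at least~$3$. We also show that the four open cases on eight vertices are polynomial-time solvable. All our polynomial-time results for \col{} come from one algorithm, which applies because the colour-critical graphs in the class have bounded treewidth.
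\end{abstract}

\section{Introduction}

The \col{} problem asks, given a graph $G$ and an integer $r$, whether the vertices of $G$ can be coloured with $r$ colours so that adjacent vertices get different colours. Fixing $r=3$ gives $3$-\col. We say that $G$ \emph{contains} $H$ if $H$ is isomorphic to a subgraph of $G$, not necessarily induced. Otherwise $G$ is \emph{$H$-subgraph-free}. We study how the complexity of \col{} on these graphs depends on the fixed graph~$H$.

A \emph{branch vertex} is a vertex of degree at least~$3$. A vertex of a tree is \emph{major} if at least three of its neighbours are not leaves. A graph is \emph{subcubic} if its maximum degree is at most~$3$. The class $\cS$ consists of the subcubic forests with at most one branch vertex in each component.

\head{Known Results.}
On $H$-subgraph-free graphs, $3$-\col{} is \NP-complete if $H$ has a cycle~\cite{EHK} or a vertex of degree at least~$5$~\cite{GJS}. If $H\in\cS$, then these graphs have bounded treewidth~\cite{RS}, and the problem is easy. Golovach, Paulusma and Ries~\cite{GPR} classified all $H$ on at most seven vertices and found several hard families. One of them consists of the subdivisions of the tree $\mathbb{H}_1^{2,2,2,2}$, which has two adjacent branch vertices, each with two pendant paths of length~$2$. Hence every tree with two major vertices gives a hard case.

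Johnson et al.~\cite{J} solved the subdivisions of $K_{1,4}$ with two unsubdivided edges. The closest work to ours is by Eagling-Vose, Jooken, Lucke, Martin and Paulusma~\cite{E}. They completed the classification for subdivisions of $K_{1,4}$ and for subcubic trees with exactly two branch vertices. They left open the other trees with one vertex of degree~$4$, and the subcubic trees with at least three branch vertices. They also identified four trees as the only open cases on eight vertices. The classification is still recorded as incomplete in~\cite{DPL}.

\head{Our Focus.}
We allow any number of branch vertices. Call a graph \emph{spread} if its branch vertices are pairwise at distance at least~$3$. Subdividing every edge twice makes any graph spread, so this condition does not restrict the shape of~$H$.

\head{Our Results.}
Our main result is the following dichotomy.

\begin{theorem}\label{t-main}
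Let $H$ be a spread subcubic graph. Suppose that $H$ is the disjoint union of a possibly empty graph from $\cS$ and a tree with at most three branch vertices, at most one of which is major. Then \col{} is polynomial-time solvable on $H$-subgraph-free graphs. For every other spread subcubic $H$, even $3$-\col{} is \NP-complete on $H$-subgraph-free graphs.
\end{theorem}

\noindent
The case of a tree with two branch vertices is due to~\cite{E}, where they may also be at distance $1$ or~$2$. Our hardness results reach beyond spread subcubic graphs.

\begin{theorem}\label{t-hard}
$3$-\col{} is \NP-complete on $H$-subgraph-free graphs if $H$ contains a tree $T$ such that
\begin{enumerate}
\item[(a)] $T$ has at least six branch vertices; or
\item[(b)] $T$ is spread and has at least four branch vertices; or
\item[(c)] for some $m\ge1$, $T$ consists of a path of length $m$ with three leaves attached to one end and two paths of length at least $m/2+5$ attached to the other.
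\end{enumerate}
\end{theorem}

\noindent
Part~(c) shows that the criterion of Theorem~\ref{t-main} fails once a vertex of degree~$4$ is allowed. The four open trees of~\cite{E} are as follows.
\begin{itemize}
\item $X_1$ is a path $(s,u,t)$ with three leaves added at $s$ and two at $t$.
\item $X_2$ is an edge $st$ with three leaves added at $s$, and a leaf and a path of length~$2$ at $t$.
\item $X_3$ is an edge $st$ with two leaves and a path of length~$2$ added at $s$, and two leaves at $t$.
\item $X_4$ is a path $(s,u,t)$ with two leaves added at $s$, one at $u$ and two at $t$.
\end{itemize}

\begin{theorem}\label{t-eight}
\col{} is polynomial-time solvable on $H$-subgraph-free graphs for each $H\in\{X_1,X_2,X_3,X_4\}$.
\end{theorem}

\noindent
By the count in~\cite{E}, this completes the classification for connected $H$ on at most eight vertices. We do not obtain a dichotomy for all $H$; Section~\ref{s-conc} says what remains.

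\head{Methodology.}
The algorithms of~\cite{E} reduce the input to bounded treedepth by operations that must preserve $H$-subgraph-freeness. We never modify the input. Instead, we bound the treewidth of the $H$-subgraph-free \emph{critical} graphs, after which the standard local consistency algorithm decides colourability.

For the bound we adapt an idea from~\cite{E}: if an attempt to embed $H$ along an induced path fails, then one vertex must be adjacent to the path at regular intervals. We show that large treewidth forces the same vertex to play this role for many disjoint attempts. Its neighbourhood is then so rigid that $H$ can be embedded in another way. The main new hardness construction places the vertices of high degree in a linear order that every small subtree must respect.

\head{Paper Organisation.}
Sections~\ref{s-prelim} and~\ref{s-frames} provide the tools. Sections~\ref{s-M}--\ref{s-X} prove the structural results, and Section~\ref{s-hard} proves Theorem~\ref{t-hard}. In Section~\ref{s-algo} we give the algorithm and deduce Theorems~\ref{t-main} and~\ref{t-eight}. Section~\ref{s-wider} treats \textsc{Stable Cut}.

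\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. We write $N(x)$ and $N[x]$ for the open and closed neighbourhoods of $x$. A graph that does not contain some tree on $h$ vertices is $h$-degenerate and $K_{h,h}$-subgraph-free.

A \emph{tripod} is a subdivision of $K_{1,3}$. It has a \emph{centre} and three \emph{legs}. A \emph{hair} at a vertex of a path or tripod is an edge from that vertex to a vertex outside the path or tripod. We consider two families of trees. Each is obtained from the tripod with legs of length $k$ by adding two hairs, with distinct new ends, at distances $i$ and $j$ from the centre.
\begin{itemize}
\item In $M(i,j,k)$ the hairs are on different legs, and $3\le i,j<k$.
\item In $E(i,j,k)$ the hairs are on the same leg, and $6\le i+3\le j<k$.
\end{itemize}
When we exhibit one of these trees in a graph, longer legs are understood to be cut to length~$k$.

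We call $G$ \emph{critical} if $\chi(G)\ge4$ and every proper subgraph has smaller chromatic number. We use the following classical facts; see~\cite{Di} for edge-connectivity. A critical graph is $3$-edge-connected, so it has minimum degree at least~$3$. It has no clique cutset, and in particular no cut vertex. It has no \emph{comparable pair}, that is, no two distinct non-adjacent vertices $u,v$ with $N(u)\subseteq N(v)$. By Brooks' Theorem~\cite{Br}, a non-complete critical graph has maximum degree at least $\chi(G)$.

\begin{theorem}[\cite{ST}]\label{t-haven}
If $G$ has treewidth at least $w$, then to each $Z\subseteq V(G)$ with $|Z|\le w$ one can assign the vertex set $\beta(Z)$ of a component of $G-Z$ so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$.
\end{theorem}

Dvo\v{r}\'ak~\cite{Dv} proved that the $K_{h,h}$-subgraph-free graphs with no induced subdivision of a fixed graph form a class of bounded expansion. Such classes are uniformly quasi-wide~\cite{NO}. Together these results say the following.

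\begin{theorem}[\cite{Dv,NO}]\label{t-wide}
For every graph $F$ and all $h,\rho\ge1$ there is $s\ge1$ such that for every $m$ there is $N$ with the following property. Let $G$ be $K_{h,h}$-subgraph-free with no induced subdivision of $F$, and let $W$ be a set of at least $N$ vertices. Then there are a set $Y$ of at most $s$ vertices and $m$ vertices of $W\setminus Y$ that are pairwise at distance more than $\rho$ in $G-Y$.
\end{theorem}

\section{Frames, Followers and Hooks}\label{s-frames}

In Sections~\ref{s-frames}--\ref{s-E}, $H$ is $M(i,j,k)$ or $E(i,j,k)$, $h=|V(H)|$ and $L=20k$. The graph $G$ is $H$-subgraph-free and has minimum degree at least~$3$.

A \emph{frame} consists of paths in $G$ that start at a common \emph{centre} $p_0$ and are otherwise disjoint. One is the \emph{tail} $(p_0,p_1,\dots,p_\ell)$, an induced path with $\ell\ge L$. The others are two or three \emph{arms} of length $L$. The \emph{core} is the union of the arms and $(p_0,\dots,p_L)$. We require the following.
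\begin{itemize}
\item If there are three arms, then the core is an induced subgraph.
\item If there are two arms, then the union of the arms and the tail is an induced subgraph, except that the two neighbours of $p_0$ on the arms may be adjacent.
\end{itemize}
Thus each core vertex at distance between $2$ and $L-1$ from $p_0$ has a neighbour outside the core. Moreover, if a vertex outside the tail is adjacent to some $p_x$ with $x\ge1$, then some two arms avoid it. We name the vertices of one arm $p_0,p_{-1},\dots,p_{-L}$, so that $P=(p_{-L},\dots,p_L)$ is an induced path.

A \emph{follower} of a frame is a vertex outside the tail that has a neighbour among every $k$ consecutive vertices of the tail.

For $0<d<k$, a \emph{$d$-hook at $y$} is a subgraph of $G-y$ consisting of a path $(v_0,\dots,v_k)$ with $v_0\in N(y)$ and a hair at $v_d$. It has $k+2$ vertices. The minimum degree gives the following.

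\begin{observation}\label{o-hook}
Suppose there is no $d$-hook at $y$. If $(v_0,\dots,v_k)$ is an induced path of $G-y$ with $v_0\in N(y)$, then $v_d$ is adjacent to $y$ and has degree~$3$.
\end{observation}

\begin{lemma}\label{l-frames}
Let $n\ge2$, and let the treewidth of $G$ be sufficiently large in terms of $H$ and $n$. Suppose that every frame has been assigned one of its followers. Then some $n$ frames with pairwise disjoint cores have been assigned the same follower.
\end{lemma}

\begin{proof}
Let $c_0=h\binom{hk}{h}$. Let $F$ be a path, the spine, with $c_0n$ pendant paths of length~$L$. Their attachment points are more than $2L$ apart, and at distance at least $L+hk$ from the ends of the spine.

\smallskip\noindent
\textbf{Case 1: $G$ has an induced subdivision of $F$.}
Each branch vertex of this subdivision is the centre of a frame whose tail runs along the spine to one fixed end. The $c_0n$ cores are disjoint. Every follower has at least $h$ neighbours among the last $hk$ vertices of the spine. Fewer than $c_0$ vertices have this property, since $G$ is $K_{h,h}$-subgraph-free. The lemma follows by the pigeonhole principle.

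\smallskip
Now assume that Case~1 does not hold. Apply Theorem~\ref{t-wide} with $\rho=2L$ to obtain $s$, and with $m=sn$ to obtain $N$. Put $\pi=4(2hL+1)$ and $D=s+\pi+2$. Take $\beta$ from Theorem~\ref{t-haven}. We only apply it to sets whose size is bounded in terms of $H$ and $n$. Any two sets $\beta(Z)$ and $\beta(Z')$ meet, as both include $\beta(Z\cup Z')$.

A set $X$ is \emph{$c$-small}, with \emph{witness} $Z$, if $|Z|\le c$ and $X\cap\beta(Z)=\varnothing$. The union of a $c$-small and a $c'$-small set is $(c+c')$-small. A vertex $t$ is a \emph{hub} if $N[t]$ is not $D$-small.

\smallskip\noindent
\textbf{Case 2: there are at least $N$ hubs.}
We obtain a set $Y$ with $|Y|\le s$ and $sn$ hubs that are pairwise at distance more than $2L$ in $G-Y$. Let $t,t'$ be two of them. For every set $Z$ of fewer than $\pi$ vertices, both have a neighbour in $\beta(Y\cup Z\cup\{t,t'\})$. By Menger's Theorem, $G-Y$ has $\pi$ internally disjoint paths from $t$ to $t'$, and we may take each to be induced.

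On each path consider the segment formed by the $L$ vertices after $t$. These segments span at most $h\pi L$ edges in total. By Tur\'an's Theorem, some $\pi/(2hL+1)=4$ of them have no edges between them. Three of these give arms, and the whole path through the fourth gives the tail, of a frame with centre $t$.

Doing this for each of the $sn$ hubs gives frames with disjoint cores. A follower outside $Y$ would give a path of length at most $2k$ from $t$ to $t'$ in $G-Y$. So all followers lie in $Y$, and the lemma follows.

\smallskip\noindent
\textbf{Case 3: the set $Y$ of hubs has fewer than $N$ vertices.}
Let $G'=G[\beta(Y)]$. Distances and balls are now taken in $G'$. Suppose that $X\subseteq V(G')$ is $c$-small with witness $Z$. A vertex of $X$ with a neighbour in $\beta(Z)$ lies in $Z$, and it is not a hub. Add to $Z$ a witness for $N[z]$, for each $z\in Z\cap V(G')$. The resulting set shows that $X$ together with its neighbours is $c(D+1)$-small. Hence a ball of bounded radius around a set of bounded size is $c$-small for a bounded~$c$.

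We construct, one at a time, $Nn$ frames in $G'$ with disjoint cores and with all followers in $Y$. This will prove the lemma. Let $U$ consist of the cores found so far and one arbitrary vertex of $G'$. Put $R=2L+2$. Let $B$ and $B_x$ be the balls of radius $R$ around $U$ and around a vertex $x$. Choose a bounded $c$ such that $Y\cup B\cup B_x$ is $c$-small for every $x\in V(G')$. Call a vertex set \emph{big} if it includes some $\beta(Z)$ with $|Z|\le c$. The graph $G'-B$ has a big component $G_0$.

We first find an induced cycle in $G_0$ with two vertices at distance more than $R$, by a variant of Gy\'arf\'as' path argument~\cite{Gy}. Choose a non-empty connected set $X$ in $G_0$ and a big component $K$ of $G_0-N[X]$, with $K$ as small as possible. Such a pair exists, as $X$ may be a single vertex. Let $S$ be the set of vertices of $G_0-K$ with a neighbour in $K$. Then $\varnothing\ne S\subseteq N[X]\setminus X$. Take $x\in S$.

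Suppose that $S\subseteq B_x$, and let $Z$ be a witness for $Y\cup B\cup B_x$. The connected set $\beta(Z)$ meets $K$ and avoids $Y\cup B\cup S\cup N[x]$. So it lies in $K-N[x]$, and $X\cup\{x\}$ contradicts the choice of $K$. Hence $S$ has two vertices at distance more than $R$. A shortest path between them through $X$ and a shortest one through $K$ form the required induced cycle~$C$.

Let $(q_0,q_1,\dots)$ be a shortest path in $G'$ from $C$ to $U$. It has length more than $R$, and $q_2,q_3,\dots$ have no neighbours on $C$. Some vertex $v$ of $C$ is at distance at least $L+2$ from $q_1$. Walk from $v$ along $C$ in both directions to the first neighbours $a$ and $a'$ of $q_1$. Both walks have length at least $L+1$.

If $a=a'$, take centre $a$ and tail $(a,q_1,\dots,q_L)$. Otherwise take centre $q_1$ and tail $(q_1,\dots,q_{L+1})$. In both cases let two arms run through $a$ and $a'$ along $C$ towards $v$. This is a frame. Its core lies within distance $L+1$ of $q_1$, so it avoids $U$. Its tail is a shortest path in $G'$, so no follower lies in $G'$. Hence all its followers lie in $Y$.
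\end{proof}

\section{Hairs on Different Legs: Structural Results}\label{s-M}

\begin{theorem}\label{t-M}
The $M(i,j,k)$-subgraph-free graphs of minimum degree at least~$3$ have bounded treewidth.
\end{theorem}

\begin{proof}
Suppose that $G$ is such a graph and has sufficiently large treewidth. Consider a frame. Take the vertex at distance $i$ from $p_0$ on one of its paths and the vertex at distance $j$ on another. Both have a neighbour outside the core, and two distinct such neighbours would give $H$. There are at least three paths. Hence a single vertex $y$ outside the core is adjacent to the vertices at distances $i$ and $j$ on all of them. As the tail is induced, $y$ is not on the tail.

Let $R,R'$ be two arms, and let $u$ be the vertex of $R$ at distance $i$ from $p_0$. From $u$, let one leg run outwards along $R$, and a second leg run through $p_0$ into $R'$. The second leg has the hair $p_0p_1$ at distance $i$. A third leg can go to $y$ and continue along a hook. Therefore, using also the symmetry between $i$ and $j$,
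\begin{equation}\label{e-M}
\text{every $(j-2)$-hook and every $(i-2)$-hook at $y$ meets $R\cup R'\cup\{p_1\}$.}
\end{equation}
Let $p_x\in N(y)$ with $2\le x\le\ell-k$. The vertex $p_{x+j-2}$ has a neighbour outside the tail, which some two arms avoid. By~\eqref{e-M}, this neighbour is $y$. Starting from $x=j$, we see that $y$ is a follower. Assign it to the frame.

By Lemma~\ref{l-frames}, some $k+13$ frames with disjoint cores have the same $y$. Any hook misses one of these cores. So by~\eqref{e-M} there is no $(i-2)$-hook and no $(j-2)$-hook at $y$. Apply Observation~\ref{o-hook} in both directions along $P$ in each core. It shows that $y$ is adjacent to $p_{2i-2}$ and $p_{2j-2}$. By passing through $p_{i+j-3}$, it also shows that $y$ is adjacent to $p_{i-1}$ if and only if it is adjacent to $p_{j-1}$.

No vertex $\alpha$ outside three of the cores is adjacent to $p_{i-1}$ and $p_{j-1}$ in all three. Indeed, $\alpha$ would be the centre of a copy of $H$. One leg is $(\alpha,p_{i-1},\dots,p_0,p_{-1},\dots)$ in the first core, with a hair from $p_0$ into another arm. The second leg is formed in the same way from $p_{j-1}$ in the second core, and the last leg lies in the third core.

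In particular, in at least eleven cores $y$ is adjacent to neither $p_{i-1}$ nor $p_{j-1}$. For each such core $C$, choose neighbours $\alpha_C$ of $p_{i-1}$ and $\alpha'_C$ of $p_{j-1}$ outside $C$. Draw arcs from $C$ to the cores containing these two vertices. The resulting digraph has out-degree at most~$2$, so it is $5$-colourable. Hence there are three cores that contain none of the six vertices chosen for them.

Suppose that $\alpha_C\ne\alpha'_{C'}$ for two distinct cores $C,C'$ among these three. Then $y$ is the centre of a copy of $H$. The leg $(y,p_{2i-2},p_{2i-3},\dots)$ in $C$ has the hair $p_{i-1}\alpha_C$ at distance $i$. The leg $(y,p_{2j-2},p_{2j-3},\dots)$ in $C'$ has the hair $p_{j-1}\alpha'_{C'}$ at distance $j$. The last leg lies in the remaining core. So all six chosen vertices are one vertex $\alpha$, which we have already excluded.
\end{proof}

\section{Hairs on the Same Leg: Structural Results}\label{s-E}

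\begin{theorem}\label{t-E}
The connected $E(i,j,k)$-subgraph-free graphs of minimum degree at least~$3$ with no clique cutset of size at most~$2$ have bounded treewidth.
\end{theorem}

\begin{proof}
Suppose that $G$ is such a graph and has sufficiently large treewidth. Put $q=j-i-2\ge1$. In any frame, $p_i$ and $p_j$ have neighbours outside the core, and these cannot be chosen distinct. So they have a common neighbour $y$ outside the core, and $y$ is not on the tail.

Take two arms $R,R'$ as legs. A third leg $(p_0,\dots,p_i,y)$ has the hair $p_ip_{i+1}$, and continuing it along a $q$-hook gives a hair at distance $i+2+q=j$. Hence every $q$-hook at $y$ meets $R\cup R'\cup\{p_1,\dots,p_{i+1}\}$. As in the proof of Theorem~\ref{t-M}, it follows that $y$ is adjacent to $p_j,p_{j+q},p_{j+2q},\dots$ and is a follower. By Lemma~\ref{l-frames}, some $k+3$ frames with disjoint cores have the same $y$. Consequently,
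\[
\text{there is no $q$-hook at $y$.}
\]
From now on, all hooks are at $y$. Fix one of these frames and discard its third arm, if any. Its core $C$ consists of $P$ and an arm $(p_0,r_1,\dots,r_L)$.

By Observation~\ref{o-hook}, there is a set $A\subseteq\mathbb{Z}$ with $A+q=A$ and the following property. For $|x|\le18k$, the vertex $p_x$ is adjacent to $y$ if and only if $x\in A$, and in that case it has degree~$3$. All indices below are in this range. We have $i\in A$. We also have $0\notin A$, as $p_0$ has three neighbours in $C$. In particular, $q\ge2$.

An integer $e$ is a \emph{period} if $A+e=A$. Thus $0$ and $q$ are periods and $1$ is not. If $0<e<k$ is not a period, then there is $a\in A$ with $k<a\le2k$ and $a+e\notin A$. This gives an $e$-hook with path $(p_a,\dots,p_{a+k})$ whose hair ends outside $C$. We call such a hook \emph{standard}.

\begin{claim}\label{c-1}
For $0\le c\le3k$, no vertex $y'\ne y$ outside $P$ is adjacent to all of $p_c,p_{c+q},p_{c+2q}$.
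\end{claim}

\begin{proof}
Suppose that $y'$ exists. Then $c\notin A$. Let $a\in A$ with $c-q<a<c$, and let
\[
Q=(p_a,\dots,p_c,y',p_{c+2q},p_{c+2q+1},\dots).
\]
If $c-a=q-1$, then $Q$ and the hair $y'p_{c+q}$ give a $q$-hook. If $c-a=q-2$, then $Q$ and the hair $p_{c+2q}p_{c+2q-1}$ give one. Otherwise, the vertex at distance $q$ along $Q$ is $p_x$ with $x=a+3q-2$. Its neighbours outside $P$ lie in $\{y,y'\}$. It is not adjacent to $y'$, since otherwise
\[
(p_{a+2q},\dots,p_x,y',p_c,p_{c-1},\dots)
\]
and the hair $p_cp_{c+1}$ give a $q$-hook. So $x\in A$, that is, $a-2\in A$.

Every element of $A$ is congruent modulo $q$ to such an $a$, so $2$ is a period. Then $c+1\in A$, and $a=c+1-q$ falls under the first case, a contradiction.
\end{proof}

\begin{claim}\label{c-2}
Let $2\le c\le2k$ and $c\notin A$. Let $T'$ be a tripod on vertices of $C\cup\{y\}$ that avoids $p_{c+1},\dots,p_L$. Suppose that it has two legs of length $k$ and a leg of length $i$ ending at $p_c$. Then $y\in V(T')$ and $c+2\in A$.
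\end{claim}

\begin{proof}
Suppose not, and put $c'=c+q+2$. Then each of $p_{c'},p_{c'+q},p_{c'+2q}$ has a neighbour outside $C\cup T'$. Let $y'\ne y$ be a neighbour of $p_c$ outside $C$. Extending the short leg along $P$ puts $p_{c'}$ at distance $j$. Since $G$ does not contain $H$, the vertex $p_{c'}$ is adjacent to $y'$.

Now let $x=c'$, and afterwards $x=c'+q$. Extend the short leg by $(y',p_x,p_{x+1},\dots)$, and use the hair $p_cp_{c+1}$. This puts $p_{x+q}$ at distance $j$, so $p_{x+q}$ is also adjacent to $y'$. This contradicts Claim~\ref{c-1}.
\end{proof}

\begin{claim}\label{c-3}
The core $C$ is induced. Moreover, $-1,\,1,\,i-3\in A$ and $i-2,\,i-1\notin A$.
\end{claim}

\begin{proof}
Suppose that $i-1\in A$. Take the arms as two legs. Let the third leg be $(p_0,\dots,p_{i-1},y)$, with the hair $yp_i$, followed by a standard $(q+1)$-hook. This gives $H$. So $i-1\notin A$.

If $p_{-1}r_1$ is an edge, then the tripod with centre $p_{-1}$ and short leg $(p_{-1},p_0,\dots,p_{i-1})$ contradicts Claim~\ref{c-2}. So $C$ is induced. We can therefore apply Observation~\ref{o-hook} along the union of any two of its three paths. If $a\in A$, then $y$ is adjacent to vertices at distance congruent to $-a$ modulo $q$ on the first arm, hence to $a$ on the second arm, and hence to $-a$ on the tail. Thus $A=-A$.

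Let $a\in A$ with $2\le a\le k$. For $c\in\{a+i-1,\,a+i-2\}$ there is a tripod as in Claim~\ref{c-2} whose short leg ends with $(y,p_a,\dots,p_c)$. For the first value of $c$ its centre is $y$. For the second, its centre is a neighbour $p_{a'}$ of $y$ with $-2k\le a'<-k$. In both cases the other two legs use the negative half of $P$. Hence $c\in A$ or $c+2\in A$.

Taking $a\equiv-i\pmod q$ and $c=a+i-1$ shows that $-1$ or $1$ is in $A$, so both are. Taking $a\equiv-1\pmod q$ and $c=a+i-2$ shows that $i-3\in A$, since $i-1\notin A$.

It follows that $q+2$ is not a period. Suppose that $i-2\in A$. Take the arms as two legs. Let the third leg be $(p_0,\dots,p_{i-2},y)$ followed by a standard $(q+2)$-hook, starting at $p_a$, say. Together with the hair $p_ap_{a-1}$ this gives $H$. So $i-2\notin A$.
\end{proof}

In particular, $q\ge3$. Let $T$ be the part of $C$ within distance $10k$ of $p_0$. Deleting $p_{i-2}$ and $p_{i-1}$ splits $T$ into $T^+=(p_i,\dots,p_{10k})$ and a tree $T^-$. The paths
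\[
I^-=(p_{i-q},p_{i-q+1},\dots,p_{i-1})\quad\text{and}\quad I^+=(p_{i-3+q},p_{i-4+q},\dots,p_{i-1})
\]
start at neighbours of $y$ and have lengths $q-1$ and $q-2$. We need the following remark.
\begin{quote}
$(\ast)$ Let $Q$ be a path of length $q$ in $G-y$ from a neighbour of $y$ to a vertex $u$. If $Q$ can be extended beyond $u$ by $2k$ edges in $G-y$, then $u$ has at most one neighbour outside $Q\cup\{y\}$.
\end{quote}
Indeed, a second such neighbour gives a $q$-hook. If it is not among the first $k$ new vertices, use it for the hair. Otherwise go from $u$ directly to it, and use the first new vertex for the hair.

\begin{claim}\label{c-4}
Let $w$ be a neighbour of $p_{i-1}$ outside $C$, and let $K$ be the component of $G-T-y$ containing $w$. Then $p_{i-1}$ is the only neighbour of $w$ in $T$, and $K$ has no neighbour in $T^+$.
\end{claim}

\begin{proof}
Suppose that $w$ has a neighbour $u$ in $T^-$. Follow $I^+$, then $w$ and $u$, and continue in $C$ away from $p_{i-1}$. The edge of $C$ from $u$ towards $p_{i-1}$ is a hair at distance $q$, a contradiction.

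Suppose that $w$ is adjacent to $p_{i-2}$. Choose $a\equiv-1\pmod q$ with $i\le a<i+q$. Since $a\in A$, we have $a\le i-3+q$. On the path $(p_a,p_{a-1},\dots,p_{i-1},w,p_{i-2},\dots)$, the vertex at distance $q$ is $p_{a-q+1}$. Its index is a multiple of $q$. This index is not $i-2$, because $1\in A$ and $i-1\notin A$. So the vertex lies in $T^-$ and is adjacent to neither $y$ nor $w$. Its neighbour outside $P$ completes a $q$-hook, a contradiction.

Finally, suppose that $K$ has a neighbour in $T^+$. The path formed by $I^-$ and $w$ extends through $K$ and then by $2k$ edges along $T^+$. By $(\ast)$ and the two previous paragraphs, $w$ has degree~$3$ and is adjacent to $y$. The path $(w,p_{i-1},p_i,\dots)$ has $p_{i-2+q}$ at distance $q$, and $i-2\notin A$. As there is no $q$-hook, $p_{i-2+q}$ must be the third neighbour of $w$. Now take the arms as two legs, and take
\[
(p_0,\dots,p_{i-1},w,p_{i-2+q},p_{i-1+q},\dots)
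\]
as the third. It has the hair $wy$ at distance $i$. Its vertex at distance $j$ is $p_{i-1+2q}$, which has a neighbour outside $C$ different from $y$ and $w$. This gives $H$, a contradiction.
\end{proof}

Fix such a component $K$. We show that it contains a neighbour of $y$. Suppose not. As $G$ has no clique cutset inside $\{p_{i-2},p_{i-1}\}$, the component $K$ has a neighbour in $T^-$. Take a shortest path $(p_{i-1},w_1,w_2,\dots)$ through $K$ to $T^-$. Claim~\ref{c-4} applies to $w_1$, so $w_2\in K$. The path formed by $I^+$, $w_1$ and $w_2$ has length $q$. It extends to $T^-$ and then by $2k$ edges inside $T^-$. The only neighbour of $w_2$ on this path of length $q$ is $w_1$, and $w_2$ is not adjacent to $y$. This contradicts $(\ast)$.

Now let $(p_{i-1},w_1,\dots,w_\lambda)$ be a shortest path with $w_1,\dots,w_\lambda\in K$ and $w_\lambda\in N(y)$. By Claim~\ref{c-4}, the path $(w_\lambda,\dots,w_1,p_{i-1},p_i,\dots,p_{10k})$ is induced. By Observation~\ref{o-hook}, its vertex at distance $q$ from $w_\lambda$ is adjacent to $y$. Hence $\lambda<q$ and $i-1-\lambda\in A$. Since $i-2\notin A$, the number $\lambda-1$ is not a period. So $\lambda\ge2$, and $e=q-\lambda+1$ is not a period.

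Take the arms as two legs. Let the third leg be $(p_0,\dots,p_{i-1},w_1,\dots,w_\lambda,y)$ followed by a standard $e$-hook. The hair of this hook is at distance $i+\lambda+1+e=j$, and by Claim~\ref{c-4} it ends outside $K$. The vertex $w_1$ is at distance $i$. It has a neighbour other than $p_{i-1}$ and $w_2$. By Claim~\ref{c-4} and the minimality of $\lambda$, this neighbour lies in $K\setminus\{w_1,\dots,w_\lambda\}$. So $G$ contains $H$, a contradiction.
\end{proof}

\section{The Eight-Vertex Trees: Structural Results}\label{s-X}

In this section $G$ is a critical graph of sufficiently large treewidth. By Brooks' Theorem it has a vertex of degree at least~$4$, and $\chi(G)=4$ if its maximum degree is~$4$. For a fixed vertex $x$, we write $N_d$ for the set of vertices at distance exactly $d$ from~$x$.

\begin{lemma}\label{l-degree}
If $G$ does not contain all of $X_1,\dots,X_4$, then its maximum degree is bounded by an absolute constant.
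\end{lemma}

\begin{proof}
Let $z$ have sufficiently large degree. The graph $G-z$ is connected, has minimum degree at least~$2$ and is not a cycle. Its vertices of degree~$2$ lie in $N(z)$. So some vertex of $N(z)$ is adjacent to a branch vertex of $G-z$, which gives $X_1$. Every vertex of $G-z$ is the second vertex of a four-vertex path in $G-z$, which gives $X_2$.

As $G$ is $8$-degenerate, $N(z)$ includes a large independent set $I$. For each $u\in I$, fix a pair of neighbours other than $z$. For distinct $u,u'\in I$, the vertex $u'$ has a neighbour that is not adjacent to $u$. This gives $X_3$. Two disjoint pairs give $X_4$ with $z$ in the middle. If there are none, then some vertex $z'$ lies in five pairs, which gives $X_4$ on a path $(z,u,z')$. So $G$ contains all four trees, a contradiction.
\end{proof}

\begin{lemma}\label{l-double}
If $G$ has maximum degree~$4$, then some vertex $x$ of degree~$4$ has a neighbour with two neighbours outside $N[x]$.
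\end{lemma}

\begin{proof}
Suppose not, and let $x$ have degree~$4$. Note that $G$ has no $K_4$.

First suppose that $x$ has a neighbour $b$ of degree~$4$. Then $x$ and $b$ have two or three common neighbours. If they have three, then $N[x]$ induces $K_{1,1,3}$, and each common neighbour has exactly one further neighbour.

If they have two, say $a$ and $c$, let $d$ and $d'$ be the remaining neighbours of $x$ and $b$. Each of $d,d'$ is adjacent to $a$ or $c$. Each of $a,c,d,d'$ has at most one edge leaving $N[x]\cup N[b]$, and a vertex of $\{a,c\}$ adjacent to $d$ or $d'$ has none. At least three edges leave this set. So, up to symmetry, it induces a \emph{sun}: the triangle $xbc$ together with $a,d,d'$, which are joined to its three sides. Each of $a,d,d'$ has exactly one further neighbour.

In both cases, each edge leaving the subgraph starts at a vertex with two neighbours inside. By our assumption, it does not end at a vertex of degree~$4$.

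Next suppose that all neighbours of $x$ have degree~$3$. Each has one or two neighbours in $N(x)$, and at least three have only one, by $3$-edge-connectivity. By parity, $N(x)$ induces two disjoint edges. If another vertex of degree~$4$ is adjacent to one end of such an edge, then it is adjacent to both. So these vertices $x$ and their neighbours form chains of triangles. A closed chain would be all of $G$, which has large treewidth. Hence each chain has two end edges $ab$ and $cd$. Each of $a,b,c,d$ has one further edge, and this edge leaves the chain by $3$-edge-connectivity.

The copies of $K_{1,1,3}$, the suns and the chains are pairwise disjoint and cover the vertices of degree~$4$. Replace each $K_{1,1,3}$ by a vertex. Replace each sun by a triangle with one outgoing edge at each vertex. Replace each chain by two adjacent vertices, one taking the outgoing edges of $a,c$ and the other those of $b,d$. Every $3$-colouring of the resulting graph gives a $3$-colouring of $G$. The resulting graph is connected and subcubic, and it has more than four vertices because $G$ has large treewidth. So it is $3$-colourable by Brooks' Theorem, a contradiction.
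\end{proof}

\begin{theorem}\label{t-X}
Every critical graph of sufficiently large treewidth contains each of $X_1,X_2,X_3,X_4$.
\end{theorem}

\begin{proof}
Suppose that $G$ omits one of these trees. By Lemma~\ref{l-degree}, $N_4\ne\varnothing$ for every choice of $x$. Call a vertex of $N_3$ \emph{live} if it has a neighbour outside $N_2$. An \emph{exit} is a vertex of $N_2$ with a live neighbour. Let $B$ consist of $N[x]$, $N_2$ and the vertices of $N_3$ that are not live. The edges leaving $B$ are those between exits and live vertices.

\head{$G$ omits $X_1$.}
A vertex $x$ of degree at least~$5$, together with a vertex of $N_2$ that has a neighbour in $N_3$, would give $X_1$. So the maximum degree is~$4$. Moreover, for every $x$ of degree~$4$, each vertex of $N_2$ has at most one neighbour outside $N[x]$. Fix such an $x$.

Call a live vertex $p$ \emph{special} if it is adjacent to an exit $t$ with a neighbour $u\in N_1$ of degree~$4$. Apply the property just stated to $u$. It shows that $p$ has only one neighbour outside $N_2$, and that its other neighbours lie in $N(u)$. Let $t'\ne t$ be one of them. The exits $t,t'$ are not adjacent and are not comparable, so each has a neighbour in $N_1$ that is not adjacent to the other. By the same argument, these two neighbours cannot have degree~$4$.

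Add the special vertices to $B$. Each edge leaving the enlarged set starts at a special vertex, or at an exit whose two or more neighbours in $N_1$ all have degree~$3$. So each such edge accounts for two edges between exits and vertices of degree~$3$ in $N_1$, and no edge is counted twice. There are therefore at least six edges of the latter kind. It follows that either $N_1$ is independent, or $N_1$ spans exactly one edge $uu'$ and the only neighbour of $u$ in $N_2$ is an exit $t$.

Take a $3$-colouring of $G-(N[x]\cup N_2)$. Give colour $3$ to $x$ and colour $1$ to $N_1$. In the second case, first rename the colours of this $3$-colouring so that the neighbour of $t$ in $N_3$ does not have colour $3$; then give $u$ colour $2$ instead, and give $t$ colour $3$. The rest of $N_2$ can be coloured greedily from $\{2,3\}$. This contradicts $\chi(G)=4$.

\head{$G$ omits $X_2$.}
A vertex of degree at least~$5$ and a shortest path from it to $N_3$ would give $X_2$. So the maximum degree is~$4$. Take $x$ from Lemma~\ref{l-double}. Call $t\in N_1$ \emph{rich} if it has two neighbours in $N_2$, and let $W$ be the set of neighbours in $N_2$ of rich vertices. If $v,v'\in N_2$ are distinct neighbours of a rich vertex $t$, then $N(v)\subseteq N[x]\cup\{v'\}$. So no edge leaves $N[x]\cup W$ from $W$. Also, $v$ has a neighbour $a\in N_1\setminus\{t\}$. No edge leaves $N[x]\cup W$ from $t$ or $a$, and at most one leaves from each of the other two vertices of $N_1$. This contradicts $3$-edge-connectivity.

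\head{$G$ omits $X_3$.}
Suppose that $x$ has degree at least~$5$. For any two disjoint edges $uv,u'v'$ with $u,u'\in N_1$ and $v,v'\in N_2$, we have
\begin{equation}\label{e-X3}
N(u)\subseteq\{x,v,u',v'\}.
\end{equation}
Two such edges exist, as $G$ has no cut vertex. By~\eqref{e-X3}, the rest of $N_1$ has no neighbour in $\{u,u'\}$. Since $x$ is not a cut vertex, some $a\in N_1\setminus\{u,u'\}$ has a neighbour $v''\in N_2$. If $v''\notin\{v,v'\}$, then~\eqref{e-X3} for $uv$ and $av''$ leaves $u$ with degree~$2$. So we may assume that $v''=v$. Then~\eqref{e-X3} for $u'v'$ and $av$ gives $N(u')=\{x,v,v'\}$. Now $u,u'$ is a comparable pair, a contradiction.

So the maximum degree is~$4$. By Lemma~\ref{l-double} there is a vertex $x$ with $N_1=\{t,a,b,c\}$ such that $t$ has two neighbours $v,v'\in N_2$. The vertices $a,b,c$ have no neighbours in $N_2\setminus\{v,v'\}$. If $t$ had a third neighbour in $N_2$, then $a,b,c$ would have none at all, and $t$ would be a cut vertex. Thus $N_2=\{v,v'\}$, and both $v$ and $v'$ have neighbours in $N_3$.

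Suppose that $t$ is adjacent to $a$. Since $\{t,a\}$ is not a cutset, we may assume that $b$ is adjacent to $v$. Then $X_3$ appears on the edge $tv$, with the path $(t,x,c)$. Hence $N(t)=\{x,v,v'\}$, and so none of $a,b,c$ is adjacent to both $v$ and $v'$. As $G$ has no $K_4$, we may assume that $a$ and $c$ are not adjacent. Take a $3$-colouring of $G-N[x]$. Give $t,a,c$ a colour not used on $v,v'$, and then colour $b$ and $x$ greedily. This contradicts $\chi(G)=4$.

\head{$G$ omits $X_4$.}
Let $x$ have degree at least~$4$. Suppose that $v\in N_2$ has at least two neighbours outside $N[x]$, and let $u\in N_1\cap N(v)$. Since there is no $X_4$ on $(x,u,v)$, the vertex $v$ has exactly two neighbours outside $N[x]$, and they include all of $N(u)\setminus\{x,v\}$. So every exit has exactly one neighbour in $N_3$, and there are at least three exits. Moreover, $G[N_2]$ has maximum degree at most~$2$. If an exit $v$ has a neighbour $v'\in N_2$, then $v'$ is unique and $N(u)=\{x,v,v'\}$. We then set $\Delta_v=\{u,v,v'\}$.

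Let $v$ be any other exit. It has at least two neighbours in $N_1$. Let $p$ be its live neighbour, let $p'\notin N_2$ be a neighbour of $p$, and let $p''$ be a third neighbour of $p$. For distinct $u,u'\in N_1\cap N(v)$, the absence of $X_4$ on $(u,v,p)$ gives
\begin{equation}\label{e-X4}
N(u)\subseteq\{x,v,u',p''\}.
\end{equation}
Suppose that some such $u$ is adjacent to $p''$. Then $p''$ is an exit. It has no neighbour in $N_2$, since by the previous paragraph that neighbour would be $v$. So it has a neighbour $u''\ne u$ in $N_1$, and~\eqref{e-X4} for $p''$ gives $N(u)\subseteq\{x,p'',u'',v\}$. Every $u'\in N_1\cap N(v)$ other than $u$ is adjacent to $p''$ or to $u$, by~\eqref{e-X4}. In the latter case $u'=u''$. Hence $N(v)\subseteq N(p'')$, a contradiction.

Therefore $v$ has exactly two neighbours $u,u'$ in $N_1$, and they are adjacent and have degree~$3$. We set $\Delta_v=\{u,u',v\}$. This triangle is disjoint from those of the other exits.

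If two of the triangles $\Delta_v$ are disjoint, then they give $X_4$ with $x$ in the middle. A leaf for $x$ is available, because the two triangles can cover $N_1$ only if both are of the second kind and there is no third exit. So all the triangles are of the first kind and intersect pairwise. Then their edges $vv'$ in $N_2$ also intersect pairwise. The three or more exits are vertices of degree~$1$ in $G[N_2]$, so they must have a common neighbour in $N_2$. This contradicts the degree bound for $G[N_2]$.
\end{proof}

\section{The Hardness Results}\label{s-hard}

In this section $h=|V(H)|$. Membership in \NP{} is clear throughout.

\begin{lemma}\label{l-apex}
Let $H$ be a forest with no vertex $v$ such that $H-v\in\cS$. Then $3$-\col{} is \NP-complete on $H$-subgraph-free graphs.
\end{lemma}

\begin{proof}
We reduce from $2$-colouring $3$-uniform hypergraphs~\cite{Lo}. For each element, take a path with one pendant path of length $2h$ for each hyperedge containing the element. The attachment points are $2h$ apart. Join a new vertex $z$ to all vertices of these trees. For each hyperedge add a triangle, and join its vertices to the tips of the three corresponding pendant paths, one each. Call the graph $G$.

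If $z$ has colour $3$, then all tips of one tree have the same colour, which can be either $1$ or $2$. A triangle can be coloured exactly when its three tips do not all have the same colour. So the reduction is correct.

The graph $G-z$ is subcubic, and any two of its branch vertices lie in a common triangle or are more than $h$ apart. Hence every forest on at most $h$ vertices in $G-z$ belongs to $\cS$. So $G$ does not contain $H$.
\end{proof}

\begin{lemma}\label{l-line}
Let $H$ be a tree with no path $Q$ such that every branch vertex lies on $Q$ or has a neighbour on $Q$. Then $3$-\col{} is \NP-complete on $H$-subgraph-free graphs.
\end{lemma}

\begin{proof}
We reduce from $3$-\textsc{Sat}. Number the occurrences of literals $1,\dots,n$ so that those of each clause are consecutive. Start with an independent set $Z=\{z_0,\dots,z_n\}$. An \emph{$a$-block} is a path on $2h$ new vertices, all adjacent to $z_a$. We add the following disjoint paths and cycles, in which blocks are joined end to end.
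\begin{enumerate}
\item A path consisting of a neighbour $u$ of $z_0$, followed by an $a$-block for $a=0,\dots,n-1$ in this order. The last vertex of the $a$-block is also joined to $z_{a+1}$.
\item For each clause, with occurrences $a+1,a+2,a+3$, a cycle made of blocks for $a,a+1,a+2,a+3,a+2,a+1$ in this order. The $a$-block gets one extra vertex, so the cycle is odd.
\item For all complementary occurrences $a<a'$, a path consisting of a common neighbour of $z_{a-1}$ and $z_a$, then blocks for $a,\dots,a'-1$, then a common neighbour of $z_{a'-1}$ and $z_{a'}$.
\end{enumerate}
Call the graph $G$. Suppose that $z_a$ has colour $1$ or $2$, and that the vertex before an $a$-block on one of the paths has colour $3$. Then the block has a unique colouring, and its last vertex has colour $3$.

Name the colours so that $u$ has colour $3$. By induction, the first path forces all of $Z$ to use colours $1$ and $2$. Conversely, every such colouring of $Z$ extends to this path. Call occurrence $a$ \emph{selected} if $z_{a-1}$ and $z_a$ have different colours. Any set of occurrences can be selected.

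Each vertex of a clause cycle has two available colours. Since the cycle is odd, it can be coloured exactly when these pairs are not all equal, that is, when the clause has a selected occurrence. Consider a path of the third kind. If both occurrences are selected, then both ends have colour $3$, and so does the last vertex of the last block, which is impossible. Otherwise the path can be coloured greedily towards the end of an unselected occurrence. Hence $G$ is $3$-colourable if and only if the formula is satisfiable.

Let $T$ be a tree on $h$ vertices in $G$ that is not a path. Each component of $T-Z$ is a path, and its neighbours in $Z$ lie in some set $\{z_{a-1},z_a\}$. So along any path of $T$, successive vertices of $Z$ have indices differing by one. Therefore the path $Q$ of $T$ between its vertices of $Z$ of least and greatest index contains all of $V(T)\cap Z$. As $G-Z$ has maximum degree~$2$, every branch vertex of $T$ is in $Z$ or is adjacent in $T$ to a vertex of $Z$. Hence $T$ is not isomorphic to $H$.
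\end{proof}

\begin{lemma}\label{l-ten}
Let $H$ be obtained from $K_{1,3}$ by adding two leaves at each leaf. Then $3$-\col{} is \NP-complete on $H$-subgraph-free graphs.
\end{lemma}

\begin{proof}
We reduce from $3$-\col{} on graphs of maximum degree~$4$~\cite{GJS}. Replace each vertex by two adjacent vertices $b,b'$ with four common neighbours, called tips. Attach the original edges to distinct tips. The four tips always receive the same colour, so $3$-colourability is preserved.

Suppose that a copy of $H$ has its central vertex at a tip. Then $b$ and $b'$ need four further tips as leaves, but only three exist. If its central vertex is $b$, say, then at least two of its neighbours in the copy are tips, and both need $b'$ as a leaf. So there is no copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hard}]
We may assume that $H=T$. For (a) and (b), Lemma~\ref{l-apex} lets us assume that $T-v\in\cS$ for some vertex $v$.

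(a) Each component of $T-v$ contains at most one branch vertex of $T$ that is adjacent to $v$, and at most one that is not. There are at least five branch vertices other than $v$, so three are of the same kind. If they are adjacent to $v$, apply Lemma~\ref{l-ten}. Otherwise apply Lemma~\ref{l-line}, since a path of $T$ meets at most two components of $T-v$.

(b) By Lemma~\ref{l-line}, we may assume that every branch vertex lies on or next to some path $Q$, which we take to be maximal. As $T$ is spread, all branch vertices lie on $Q$, and at most one lies in $N[v]$. Two of the others then lie in the same component of $Q-v$. This contradicts $T-v\in\cS$.

(c) We iterate the usual diamond gadget. For a vertex $u$, let $D_0(u)$ consist of $u$ alone, which is its \emph{output}. To form $D_{d+1}(u)$, take two copies of $D_d(u)$ that share only $u$. Add a triangle, and join two of its vertices to the two outputs, one each. The third vertex is the new output. By induction, $D_d(u)$ is $3$-colourable, and the output always has the colour of $u$.

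Let $d=\lceil m/4\rceil$. In an arbitrary graph, replace each edge $uv$ by new copies of $D_d(u)$ and $D_d(v)$ and an edge between their outputs. This preserves $3$-colourability. The new vertices have degree~$3$, and the original vertices are at distance at least $4d+1>m$ from each other. A path of new vertices meets at most $2d$ triangles, so it has at most $6d<3m/2+5$ vertices.

In a copy of $T$, the vertex of degree~$4$ would be an original vertex $u$. The path of length $m$ would end inside the gadget of some edge $uv$. One of the two attached paths avoids $v$. This gives a path on at least $3m/2+5$ new vertices, a contradiction.
\end{proof}

\section{The Algorithm}\label{s-algo}

The algorithm below is the local consistency method from constraint satisfaction; see~\cite{DKV}.

\begin{lemma}\label{l-algo}
If all critical $H$-subgraph-free graphs have treewidth at most $w$, then \col{} is polynomial-time solvable on $H$-subgraph-free graphs.
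\end{lemma}

\begin{proof}
Let $(G,r)$ be an instance. The case $r\le2$ is easy, so let $r\ge3$. If $G$ is not $r$-colourable, then it has a critical subgraph $G'$ that is not $r$-colourable, and $G'$ has treewidth at most $w$. In particular, the answer is yes if $r>w$. So assume that $r\le w$.

List all pairs $(X,f)$, where $X\subseteq V(G)$, $|X|\le w+1$ and $f$ is an $r$-colouring of $G[X]$. Repeatedly delete a pair $(X,f)$ if, for some set $X'$ of at most $w+1$ vertices, no remaining pair $(X',f')$ agrees with $f$ on $X\cap X'$. Answer yes if some pair remains. This takes polynomial time.

The restrictions of an $r$-colouring of $G$ are never deleted. Conversely, suppose that some pair remains. Then every subgraph of treewidth at most $w$ can be $r$-coloured, by working down a tree decomposition and choosing for each bag a remaining pair that agrees with the pair of its parent. So $G'$ cannot exist, and $G$ is $r$-colourable.
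\end{proof}

\noindent
Theorem~\ref{t-eight} follows from Theorem~\ref{t-X} and Lemma~\ref{l-algo}. For Theorem~\ref{t-main} we combine Sections~\ref{s-M} and~\ref{s-E}.

\begin{theorem}\label{t-structure}
Let $H$ be as in the polynomial-time case of Theorem~\ref{t-main}. The connected $H$-subgraph-free graphs of minimum degree at least~$3$ with no clique cutset of size at most~$2$ have bounded treewidth.
\end{theorem}

\begin{proof}
Write $H$ as the disjoint union of the tree $T$ and a graph $F\in\cS$. Every non-major branch vertex of $T$ is adjacent to a leaf. If $T$ has three branch vertices, then they lie on a path. If one of the two outer ones is major, then $T$ is a subgraph of some $E(i,j,k)$. In all other cases, $T$ is a subgraph of some $M(i,j,k)$.

By Theorems~\ref{t-M} and~\ref{t-E}, a graph $G$ as in the statement contains $T$ if its treewidth is large enough. Deleting this copy lowers the treewidth by at most $|V(T)|$. So the rest of $G$ contains $F$ by~\cite{RS}, a contradiction.
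\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The polynomial-time case follows from Theorem~\ref{t-structure} and Lemma~\ref{l-algo}. Any other spread subcubic graph $H$ has a cycle, or is a forest with two components outside $\cS$, or has a tree component with at least four branch vertices or with two major vertices. These cases are \NP-complete by~\cite{EHK}, Lemma~\ref{l-apex}, Theorem~\ref{t-hard}(b) and~\cite{GPR}, respectively.
\end{proof}

\section{Wider Applicability}\label{s-wider}

Theorem~\ref{t-structure} does not refer to colourings, so it applies to other problems. \textsc{Stable Cut} asks whether a connected graph can be disconnected by deleting an independent set.

\begin{corollary}
For $H$ as in the polynomial-time case of Theorem~\ref{t-main}, \textsc{Stable Cut} is polynomial-time solvable on $H$-subgraph-free graphs.
\end{corollary}

\begin{proof}
We use the preprocessing of~\cite{E}. A cut vertex, or a cutset of two non-adjacent vertices, is a stable cut. If a cutset $S$ consists of two adjacent vertices, then $G$ has a stable cut exactly when $G[K\cup S]$ has one for some component $K$ of $G-S$~\cite{LMM}. Repeating this step leaves linearly many subgraphs with no cutset of size at most~$2$. Each has at most three vertices or minimum degree at least~$3$. So each has bounded treewidth by Theorem~\ref{t-structure}, and Courcelle's Theorem~\cite{Co} applies.
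\end{proof}

\section{Conclusions}\label{s-conc}

We classified \col{} on $H$-subgraph-free graphs for all spread subcubic $H$, and we settled the four open trees on eight vertices. The dichotomy for all $H$ remains open. Every connected graph $H$ that is still unresolved is a tree with between two and five branch vertices, at most one of them major, such that
\begin{enumerate}
\item[(i)] $H$ has a vertex of degree~$4$, and $H$ has at most three branch vertices if it is spread; or
\item[(ii)] $H$ is subcubic and has two branch vertices at distance at most~$2$.
\end{enumerate}
The trees of Theorem~\ref{t-hard}(c) are a natural next case. If the two attached paths have a fixed length, does the problem become polynomial-time solvable for large $m$? We also ask whether, for every $H$, the problem is \NP-complete whenever the critical $H$-subgraph-free graphs have unbounded treewidth. By Lemma~\ref{l-algo}, a positive answer would give the full dichotomy.

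\end{document}
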